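\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\rk}{\noindent{\bf Remark: }}
\newcommand{\ep}{\hfill{$\Box$}\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{The Spectral Type of Invariant Laplacians on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded domain of $\C^n$ with boundary of class $C^{2,\alpha}$. Let $H$ be the Laplacian of its Bergman metric or, if $\Omega$ is pseudoconvex, of its complete K\"ahler--Einstein metric, normalized so that the spectrum for the ball is $[n^2,\infty)$. We prove that $H$ is purely absolutely continuous, with infinite multiplicity, on $(n^2,\infty)$. No condition is imposed on the Levi form. The threshold is optimal: for each $n\geq 2$ we construct a smooth bounded convex domain for which an interval ending at $n^2$ is filled with purely singular spectrum. The main tool is a positive commutator estimate localized near a single boundary point.
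\end{abstract}

\noindent{\it Keywords:} Absolutely continuous spectrum, commutator, Bergman metric, K\"ahler--Einstein metric, weakly pseudoconvex domain.

\section{Introduction}

The invariant metrics of a bounded domain of $\C^n$ link the geometry of its boundary with spectral theory on non-compact manifolds. On a smooth strictly pseudoconvex domain, these metrics are asymptotically complex hyperbolic. For metrics of Bergman type on such domains, Epstein, Melrose and Mendoza \cite{emm} described the resolvent of the Laplacian: the spectrum consists of the absolutely continuous half-line $[n^2,\infty)$ and finitely many eigenvalues. See \cite{vw} for the absence of embedded eigenvalues and \cite{gs}, \cite{hpt} for the scattering theory. When the Levi form degenerates, there is in general no model at infinity. The results we know in that case concern the spectrum as a set, either for the invariant metrics \cite{don}, \cite{ye} or for metrics built from exhaustion functions \cite{cj}. To our knowledge, the spectral type has remained undetermined.

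In this paper, we show that above $n^2$ the spectral type is that of the ball for every bounded domain with $C^{2,\alpha}$ boundary (Theorem \ref{main}). We also show that the strictly pseudoconvex picture fails below $n^2$, already for smooth convex domains (Theorem \ref{sharp}). The first result rests on a criterion which excludes all singular spectrum from information on one open piece of infinity (Theorem \ref{abs}). Criteria of this kind are known for eigenvalues \cite{maz}, \cite{is1}, while the usual proofs of absolute continuity, e.g. \cite{is2}, \cite{bmp}, need hypotheses on the rest of the manifold as well.

Section 2 contains the definitions and the statements. The criterion is applied to bounded domains in Section 3 and proved in Section 4. The convex example is constructed in Section 5. Two auxiliary lemmas on invariant metrics are placed in Section 6. \\

\noindent{\bf Notations:} On a Riemannian manifold $(M,g)$, we write $\nabla$, $\nabla^2$ and $\Delta=\operatorname{div}\nabla$ for the gradient, the Hessian and the Laplace--Beltrami operator. Unless otherwise stated, integrals and the norm $\|\cdot\|$ of $L^2(M)$ refer to the Riemannian volume. $H$ denotes any self-adjoint extension of $-\Delta$ defined on $C_c^\infty(M)$. It is unique if $g$ is complete. Its spectrum and its spectral projections are denoted by $\spec(H)$ and $E(\cdot)$. The unit ball of $\C^n$ is $\B^n$. We fix a smooth non-decreasing function $\chi_+$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\chi_-(s)=1-\chi_+(2s-1)$.

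For $\lambda\in\R$, let $I_\epsilon=[\lambda-\epsilon,\lambda+\epsilon]$. If $\mu$ and $\nu$ are locally finite Borel measures on $\R$, then $\nu(I_\epsilon)/\mu(I_\epsilon)$ has a finite limit as $\epsilon\to0$, for $\mu$-almost every $\lambda$. If $\nu$ is the Lebesgue measure, this limit vanishes almost everywhere for the singular part of $\mu$. When $\mu$ is the spectral measure of a vector $\varphi$ and $\mu(I_\epsilon)>0$, we set $v_\epsilon=E(I_\epsilon)\varphi/\mu(I_\epsilon)$, so that
\begin{equation}\label{quasi}
\langle\varphi,v_\epsilon\rangle=1,\qquad \|v_\epsilon\|=\mu(I_\epsilon)^{-1/2},\qquad \|(H-\lambda)v_\epsilon\|\leq\epsilon\,\mu(I_\epsilon)^{-1/2}.
\end{equation}

\section{Preliminaries and Main Results}

\subsection{Invariant Metrics}

To a bounded domain $\Omega\subset\C^n$ we attach a density $\kappa=\kappa_\Omega$ in one of two ways:
\begin{itemize}
\item {\it Bergman case:} $\kappa(z)=\frac{\pi^n}{n!}K_\Omega(z,z)$, where $K_\Omega$ is the Bergman kernel.
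\item {\it Einstein case:} $\Omega$ is pseudoconvex and $\kappa=\det(g_{j\bar k})$, where $g$ is the complete K\"ahler metric with $\mathrm{Ric}=-2(n+1)g$ \cite{cy}, \cite{my}.
\end{itemize}
All statements below cover both cases. In the Einstein case, the domains are always assumed pseudoconvex. The metric $g=\sum g_{j\bar k}dz_jd\bar z_k$ and its potential $\rho$ are given by
\begin{equation}\label{rho}
g_{j\bar k}=\frac{\partial_j\partial_{\bar k}\log\kappa}{n+1},\qquad \rho=\frac{\log\kappa}{2(n+1)},\qquad\text{so that}\quad \Delta\rho=2n .
\end{equation}
We use the following classical facts.
\begin{itemize}
\item[(K1)] If $\Phi:\Omega\to\Omega'$ is biholomorphic, then $\kappa_\Omega=(\kappa_{\Omega'}\circ\Phi)|\det\Phi'|^2$. This defines $\kappa$ on any domain biholomorphic to a bounded one. If $\det\Phi'$ is constant, $\rho$ only changes by a constant.
\item[(K2)] If $\Omega\subset\Omega'$, then $\kappa_\Omega\geq\kappa_{\Omega'}$ on $\Omega$.
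\item[(K3)] In the Einstein case, every holomorphic map $\Phi:\Omega\to\B^n$ satisfies $\kappa_\Omega\geq(\kappa_{\B^n}\circ\Phi)|\det\Phi'|^2$ and $g_\Omega\geq c\,\Phi^*g_{\B^n}$, with $c=c(n)>0$.
\end{itemize}
In the Einstein case, (K2) and (K3) are the Schwarz lemmas of \cite{yau}, \cite{my}.

For the ball, $\kappa=(1-|z|^2)^{-n-1}$ and $|\nabla\rho|=|z|$. The holomorphic sectional curvature is $-4$ and the spectrum is $[n^2,\infty)$. The ball is biholomorphic to the Siegel domain
\begin{equation*}
S=\{W=(W',W_n);\ r(W)>0\},\qquad r(W)=\re W_n-|W'|^2,
\end{equation*}
for which $\kappa_S=\frac14r^{-n-1}$. There, $\rho$ is a Busemann function, and its Hessian has no eigenvalues other than $1$ and $2$ on the level sets. Hence, on $S$,
\begin{equation}\label{model}
|\nabla\rho|=1,\qquad\nabla^2\rho(\nabla\rho,\nabla\rho)=0,\qquad g-d\rho^2\leq\nabla^2\rho\leq2g .
\end{equation}

\subsection{Hyperbolic Sectors}

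\begin{defin}\label{sector} Let $(M,g)$ be a connected Riemannian manifold, not necessarily complete, and $h>0$. A hyperbolic sector of rate $h$ is a pair of real functions $\rho,\sigma\in C^\infty(M)$ with the following properties. Here $U=\{\sigma>0\}$, and $A$, $C$, $\beta$, $k$ are positive constants.
\begin{itemize}
\item[(S1)] $\sigma\leq1$ and $\rho\geq0$ on $U$. The sets $\{\sigma\geq0,\ \rho\leq R\}$ are compact, and $\rho$ is unbounded on $\{\sigma\geq1/2\}$.
\item[(S2)] On $U$, we have $g-d\rho^2-Ce^{-\beta\rho}g\leq\nabla^2\rho\leq Cg$ and
\begin{equation*}
\big||\nabla\rho|^2-1\big|+|\nabla^2\rho(\nabla\rho,\nabla\rho)|+|\Delta\rho-2h|+|\nabla\sigma|+|\nabla^2\sigma|\leq Ce^{-\beta\rho}.
\end{equation*}
\item[(S3)] $\int_Ue^{-A\rho}<\infty$, and $\sup_U(|u|+|\nabla u|)\leq C\sum_{0\leq i\leq k}\|\Delta^iu\|$ for all $u\in C^\infty(M)$.
\end{itemize}
\end{defin}

\rk The set $U$ need not be an end of $M$, since its boundary may be non-compact. Nothing is required of the metric away from $U$.

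\subsection{Main Results}

\begin{thm}\label{abs} If $M$ has a hyperbolic sector of rate $h$, then $H$ has no eigenvalue and no singular continuous spectrum in $(h^2,\infty)$.
\end{thm}

Let $0<\alpha\leq1$. Adapting a term of \cite{kz}, we call $p\in\partial\Omega$ a {\it spherically extreme $C^{2,\alpha}$ point} if two conditions hold: $\Omega$ lies in a Euclidean ball whose boundary contains $p$, and near $p$, $\Omega$ is one side of a $C^{2,\alpha}$ hypersurface. Every bounded domain with $C^{2,\alpha}$ boundary has such a point, namely a point of $\overline\Omega$ farthest from the origin.

\begin{thm}\label{main} Let $\Omega\subset\C^n$ be a bounded domain with $C^{2,\alpha}$ boundary or, more generally, with one spherically extreme $C^{2,\alpha}$ point. In the Bergman and Einstein cases,
\begin{itemize}
\item[(a)] $H$ has no eigenvalue and no singular continuous spectrum in $(n^2,\infty)$,
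\item[(b)] the part of $H$ in $(n^2,\infty)$ is unitarily equivalent to multiplication by the variable on $L^2((n^2,\infty);l^2({\mathbb N}))$.
\end{itemize}
\end{thm}

\begin{thm}\label{sharp} Let $n\geq2$ and $\lambda_n=n^2-\frac{n+1}2+\frac1n<n^2$. There is a bounded convex domain $\Omega\subset\C^n$ with $C^\infty$ boundary, strongly convex except along one circle, such that in the Bergman and Einstein cases,
\begin{itemize}
\item[(a)] $H$ has no absolutely continuous spectrum in $(-\infty,n^2)$,
\item[(b)] $[\lambda_n,\infty)\subset\spec(H)$.
\end{itemize}
\end{thm}

\rk For this domain, the spectral type changes at $n^2$, an interior point of the spectrum, from purely singular to purely absolutely continuous. We do not decide how the singular part splits between point and singular continuous spectrum. The value $n^2$ itself is not covered by these statements.

\medskip
Theorems \ref{main}, \ref{abs} and \ref{sharp} are proved in Sections 3.3, 4.3 and 5.4.

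\section{Bounded Domains}

We first compare $\kappa$ with $\kappa_S$ near a strongly convex boundary point (Section 3.1). This comparison yields a hyperbolic sector (Section 3.2), and Theorem \ref{main} follows (Section 3.3). The first step is a quantitative form of the scaling method \cite{pin}, \cite{kz}. Related power rates for the squeezing function are proved in \cite{fw}, \cite{nt}. We need the potential $\rho$ itself, with uniform constants, so we give a direct argument.

\subsection{From $\partial\Omega$ to $\kappa$}

For $\zeta=(\zeta',\zeta_n)\in\C^{n-1}\times\C$, let $N(\zeta)=|\zeta'|^2+|\zeta_n|$.

\begin{defin} Let $\Lambda\geq1$. A bounded domain $D$ is $(\alpha,\Lambda)$-normalized if there is a real quadratic form $q$, with $\Lambda^{-1}|\zeta'|^2\leq q(\zeta')\leq\Lambda|\zeta'|^2$, such that:
\begin{itemize}
\item[(N1)] $\re\zeta_n\geq\Lambda^{-1}|\zeta'|^2$ on $D$,
\item[(N2)] whenever $N=N(\zeta)\leq\Lambda^{-1}$,
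\begin{equation*}
\re\zeta_n-q(\zeta')>\Lambda N^{1+\alpha/2}\ \Longrightarrow\ \zeta\in D\ \Longrightarrow\ \re\zeta_n-q(\zeta')\geq-\Lambda N^{1+\alpha/2}.
\end{equation*}
\end{itemize}
\end{defin}

Separating the Hermitian part of $q$, we write $q(\zeta')=|B\zeta'|^2+\re Q(B\zeta')$. Here $B$ is complex linear with $\|B^{\pm1}\|\leq\Lambda^{1/2}$, and $Q$ is a holomorphic quadratic form. The lower bound on $q(e^{i\theta}\zeta')$ gives $|Q(Z')|\leq(1-c)|Z'|^2$ with $c=\Lambda^{-2}$. For $\delta>0$, we introduce the coordinates
\begin{equation}\label{coord}
Z=(\delta^{-1/2}B\zeta',\delta^{-1}\zeta_n),\qquad W=\Phi_0(Z):=(Z',Z_n-Q(Z')).
\end{equation}
Both maps are automorphisms of $\C^n$ with constant Jacobian. Let $D_\delta$ and $\widetilde D_\delta$ be the images of $D$ in the coordinates $Z$ and $W$. The point $\zeta=(0,\delta)$ becomes $W=(0,1)$. Let $V$ and $V_1$ be the Euclidean balls of radii $1/4$ and $1/2$ centered at $(0,1)$.

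\begin{prop}\label{compare} Let $D$ be $(\alpha,\Lambda)$-normalized. For $\delta\leq\delta_0$, we have $V_1\subset\widetilde D_\delta$ and
\begin{equation*}
\|\log\kappa_{\widetilde D_\delta}\|_{C^k(V)}\leq C_k\quad(k\in{\mathbb N}),\qquad\|\log\kappa_{\widetilde D_\delta}-\log\kappa_S\|_{C^3(V)}\leq C\delta^{\alpha/80}.
\end{equation*}
The constants $\delta_0>0$, $C$ and $C_k$ depend on $D$ only through $n$, $\alpha$ and $\Lambda$.
\end{prop}
\pf Put $t=\delta^{\alpha/10}$. On $\{N(Z)\leq t^{-2}\}$, the error term of (N2), divided by $\delta$, is at most $C\delta^{\alpha/2}t^{-3}=Ct^2$. So, for small $\delta$ and $N(Z)\leq t^{-2}$,
\begin{equation}\label{near}
r(\Phi_0(Z))\geq t\ \Longrightarrow\ Z\in D_\delta\ \Longrightarrow\ r(\Phi_0(Z))>-t .
\end{equation}
By (N1), $\re Z_n\geq c|Z'|^2$ on the whole of $D_\delta$.

\noindent{\bf Upper bound.} On the ellipsoid $S_t=\{r(W)>t+t|W_n|^2\}$, both $|W_n|$ and $|W'|^2$ are less than $1/t$. Hence $N\circ\Phi_0^{-1}\leq3/t$ there, and (\ref{near}) gives $V_1\subset S_t\subset\widetilde D_\delta$. An affine map onto $\B^n$ shows that
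$$\kappa_{S_t}=(\tfrac14-t^2)(r-t-t|W_n|^2)^{-n-1}.$$
By (K2), $\kappa_{\widetilde D_\delta}\leq(1+Ct)\kappa_S$ on $V_1$.

\noindent{\bf A map into $S$.} Define $\Phi=(G,F)$ on $D_\delta$ by
\begin{equation*}
G=\frac{Z'}{(1+t)(1+tZ_n)(1+\sqrt t\,Z_n)},\qquad F=Z_n+t-\frac{Q(Z')}{1+tZ_n}.
\end{equation*}
We claim that
\begin{equation}\label{into}
\re F>|G|^2,\qquad\re F\geq\tfrac c2|Z'|^2\qquad\text{on }D_\delta .
\end{equation}
Suppose first that $N(Z)\leq t^{-2}$, and let $s=tZ_n/(1+tZ_n)$. Then $|s|<1$ and $F=Z_n-Q+t+sQ$. By (\ref{near}),
$$\re F>|Z'|^2-|s||Q|\geq\max(1-|s|,c)\,|Z'|^2.$$
Since $\re Z_n\geq0$, we have $1-|s|^2\geq|1+tZ_n|^{-2}$ and $1+|s|\leq1+t|Z_n|\leq(1+t)|1+\sqrt tZ_n|^2$. Therefore $(1-|s|)|Z'|^2\geq|G|^2$.

Suppose now that $N(Z)>t^{-2}$. Then $|Z_n|\geq cN(Z)/2$, so $|1+tZ_n|\geq c/(2t)\geq2/c$ for small $t$. It follows that $\re F>\frac c2|Z'|^2\geq|G|^2$. This proves (\ref{into}).

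Thus $\Phi(D_\delta)\subset S$. Since $|Z_n|\leq|F|+t+|Z'|^2$, we also get
\begin{equation}\label{proper}
N(Z)\leq C(1+|F(Z)|)\qquad\text{on }D_\delta .
\end{equation}
Let $\Phi_1=\Phi_0+(0,t)$ and $D'=D_\delta\cap\{N\leq t^{-1/8}\}$. By (\ref{near}), $\Phi_1$ maps $D'$ injectively into $S$, with Jacobian $1$. On $D'$ we have $|\Phi-\Phi_1|\leq C\sqrt t(1+N)^2\leq Ct^{1/4}$. On $\Phi_0^{-1}(V_1)$, the difference $\Phi-\Phi_0$ is $O(\sqrt t)$ in $C^1$.

\noindent{\bf Lower bound.} We show that $\kappa_{\widetilde D_\delta}\geq(1-Ct^{1/4})\kappa_S$ on $V_1$. In the Einstein case, this follows from (K3) applied to $\Phi$.

In the Bergman case, we use Lebesgue measure multiplied by $n!/\pi^n$. The reproducing kernel of $S$ at $a\in V_1$ is then
$$k_a=\tfrac14\ell_a^{-n-1},\qquad\ell_a(W)=\tfrac12(W_n+\bar a_n)-W'\cdot\overline{a'}.$$
On $S$, we have $\re\ell_a\geq r(a)/2$ and $|W'|^2<|W_n|$, hence $|\ell_a(W)|\geq(1+|W_n|)/C$. Let $u=k_a\circ\Phi$. On $D'$, $u=(1+O(t^{1/4}))\,k_a\circ\Phi_1$. On $D_\delta\setminus D'$, $|u|\leq CN^{-n-1}$ by (\ref{proper}). The Euclidean volume of $\{N\leq R\}$ is proportional to $R^{n+1}$, so
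\begin{equation*}
\int_{D_\delta}|u|^2\leq(1+Ct^{1/4})\kappa_S(a)+Ct^{(n+1)/8},\qquad u(\Phi_0^{-1}(a))=(1+O(t^{1/4}))\kappa_S(a).
\end{equation*}
The extremal characterization of the Bergman kernel gives the lower bound.

\noindent{\bf Derivatives.} We have proved that $|\log\kappa_{\widetilde D_\delta}-\log\kappa_S|\leq Ct^{1/4}$ on $V_1$. Lemma \ref{regular}, applied with $\Phi\circ\Phi_0^{-1}$ followed by a Cayley transform, gives the $C^k$ bounds. Interpolation between $C^0$ and $C^6$ bounds the $C^3$ norm of the difference by $Ct^{1/8}$. \ep

\subsection{From $\kappa$ to a Sector}

\begin{prop}\label{issector} Let $p$ be a spherically extreme $C^{2,\alpha}$ point of a bounded domain $\Omega$. For small $r_0>0$, the potential $\rho$ and the function $\sigma=1-|z-p|^2/r_0^2$ form a hyperbolic sector of rate $n$. If $\delta(z)$ denotes the Euclidean distance to $\partial\Omega$, then on $U$,
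\begin{equation}\label{size}
e^{-2\rho}\asymp\delta,\qquad d\mathrm{vol}\asymp\delta^{-n-1}d\mathrm{Leb},\qquad|\nabla a|+|\nabla^2a|\leq C_a\delta^{1/2}\quad\text{for }a\in C^\infty(\C^n).
\end{equation}
\end{prop}
\pf For $p'\in\partial\Omega$ close to $p$, take unitary coordinates $\zeta$ centered at $p'$, with inner normal $(0,1)$. In a ball of fixed radius, $\Omega=\{\re\zeta_n>\Gamma(\zeta',\operatorname{Im}\zeta_n)\}$. The function $\Gamma$ vanishes at $0$ together with its differential, and is bounded in $C^{2,\alpha}$ uniformly in $p'$.

The enclosing ball makes the Hessian of $\Gamma$ positive definite for $p'=p$. By continuity, it is uniformly positive definite if the radius is small and $p'$ is close to $p$. This gives (N1) inside the small ball. On the rest of $\Omega$, $\re\zeta_n$ has a positive lower bound for $p'=p$, hence also for $p'$ close to $p$. So (N1) holds on $\Omega$. Taylor's formula gives (N2), with $q$ the quadratic part of $\Gamma(\zeta',0)$. Thus $\Omega$ is $(\alpha,\Lambda)$-normalized in these coordinates, with $\Lambda$ independent of $p'$.

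Let $z\in\Omega$ be close to $p$, and let $p'$ be a nearest boundary point. Then $z$ has coordinates $(0,\delta(z))$, and we use the chart (\ref{coord}) with $\delta=\delta(z)$. By Proposition \ref{compare}, the metric is bounded in every $C^k(V)$. Moreover $g$, its Christoffel symbols, $d\rho$ and $\nabla^2\rho$ differ from those of $S$ by $O(\delta^{\alpha/80})$.

The squared modulus of the Jacobian of $z\mapsto W$ is comparable to $\delta^{-n-1}$, and the first two derivatives of $W\mapsto z$ are $O(\delta^{1/2})$ on $V$. This proves (\ref{size}), and hence (S1). Property (S2), with $\beta=\alpha/40$, follows from (\ref{rho}), (\ref{model}) and (\ref{size}). In (S3), we take $A=2n+1$, and the pointwise bound is the interior elliptic estimate in $V$. \ep

\subsection{Proof of Theorem \ref{main}}

Statement (a) follows from Proposition \ref{issector} and Theorem \ref{abs}. For (b), we use Cook's method. We may assume $|\nabla\rho|^2\geq1/2$ on $U$. By (\ref{size}), $e^{-2n\rho}d\mathrm{vol}\asymp\delta^{-1}d\mathrm{Leb}$ on $U$, so that $\int_Ue^{-(2n+\beta)\rho}<\infty$.

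Let $a\in C_c^\infty(\{|z-p|<r_0\})$ be real and not identically zero on $\partial\Omega$. Let $m_a(s)ds$ be the image of $a^2e^{-2n\rho}d\mathrm{vol}$ under $\rho$. The field $a^2e^{-2n\rho}\nabla\rho$ has divergence $O(e^{-(2n+\beta)\rho})$. Hence its flux through $\{\rho=s\}$ is bounded and converges as $s\to\infty$. By the coarea formula and (S2), $m_a$ is bounded and has the same limit $c_a$. Since $\int_{-\infty}^sm_a$ grows at least linearly in $s$, we have $c_a>0$.

On $L^2(\R)$, let $H_0=n^2-\partial_s^2$ and $Jb=a\,e^{-n\rho}\,b(\rho)$. Then $\|Jb\|^2=\int m_a|b|^2ds$, so $J$ is bounded. If $b$ is a Schwartz function, $Jb$ is the limit of $\chi_-(\rho/L)Jb\in C_c^\infty(\Omega)$ in graph norm as $L\to\infty$. So $Jb$ belongs to the domain of $H$. By (S2) and (\ref{size}),
\begin{equation*}
\|(HJ-JH_0)b\|\leq C\sup_{s\geq0}e^{-\beta s/2}\big(|b(s)|+|b'(s)|+|b''(s)|\big).
\end{equation*}
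Let $\hat b\in C_c^\infty((0,\infty))$ and $b_t=e^{-itH_0}b$. The function $b_t$ and its derivatives are bounded uniformly in $t$. By non-stationary phase, they decay faster than any power of $t+|s|$ on a region $\{s\leq ct\}$, $t\geq1$, with $c>0$. Therefore $\|(HJ-JH_0)b_t\|$ is integrable on $[0,\infty)$, and the limit
$${\cal W}_ab=\lim_{t\to\infty}e^{itH}Jb_t$$
exists. It satisfies $\|{\cal W}_ab\|^2=c_a\|b\|^2$ and intertwines $H_0$ with $H$.

On positive frequencies, $H_0$ has simple Lebesgue spectrum $(n^2,\infty)$. Functions $a$ with disjoint supports give operators ${\cal W}_a$ with orthogonal ranges, and there are infinitely many such functions. Together with (a) and the separability of $L^2(\Omega)$, this proves (b). \ep

\section{Technicalities}

In this section, $(\rho,\sigma)$ is a hyperbolic sector of rate $h$ in $M$. Let $\gamma=\beta/2$, and define on $U$
\begin{equation*}
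\psi_1=\rho+\gamma^{-1}\log\sigma,\qquad\psi=\rho+2\gamma^{-1}\log\sigma=2\psi_1-\rho .
\end{equation*}
We have $\psi\leq\psi_1\leq\rho$, and the sets $\{\psi_1\geq T\}$ are closed in $M$. The cutoff will be a function of $\psi_1$ and the weights will be functions of $\psi$. This makes the weights decay along the non-compact region where the cutoff varies.

On $\{\psi_1\geq0\}$ we have $\sigma^{-1}\leq e^{\gamma\rho}$, hence $|\nabla\log\sigma|+|\nabla^2\log\sigma|\leq Ce^{-\gamma\rho}$. So $\nabla\psi_1$ and $\Delta\psi_1$ are bounded on this set. Write $X=\nabla\psi$, $a=|X|^2$ and $\eta=Ce^{-\gamma\rho}$, with $C$ large. Then, on the same set,
\begin{equation}\label{psi}
|a-1|+|Xa|+|\Delta\psi-2h|\leq\eta,\qquad\nabla^2\psi\geq g-d\psi^2-\eta g .
\end{equation}

\subsection{A Commutator Estimate}

For $\tau,R\geq1$, let
\begin{equation*}
f(s)=\tau\int_0^s\chi_-(s'/R)\,ds',\qquad m(s)=\exp\int_0^s\min(1,e^{-\gamma(s'-R)})\,ds' .
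\end{equation*}
The functions $e^f$, $f'$ and $m$ are bounded, with $f'\geq0$ and $0<m'\leq m$. For $s\leq R/2$, we have $f=\tau s$ and $m=m'=e^s$. Below, $f$, $m$ and their derivatives are evaluated at $\psi$. We set
$$Du=\nabla u+(h+f')uX.$$
The next estimate comes from the commutator of the conjugated Laplacian with the vector field $mX$. Bounded Carleman weights are used in a similar way in \cite{cv}, \cite{dat}.

\begin{prop}\label{carleman} Let $\lambda>h^2$. There exist $T\geq1$ and $C>0$ with the following property. For every $\tau\geq1$, every $R$ large enough depending on $\tau$, and every $u\in C_c^\infty(M)$ supported in $\{\psi_1\geq T\}$,
\begin{equation}\label{carl}
\int m'e^{2f}\big(|u|^2+|Du|^2\big)\leq C\left|\int me^{2f}\,(\Delta+\lambda)u\ \overline{g(X,Du)}\right| .
\end{equation}
\end{prop}
\pf All constants in this proof are independent of $\tau$, $R$ and $T$. We take $T$ so large that $\eta\leq1/2$ on $\{\psi_1\geq T\}$. Let $w=e^{h\psi+f}u$ and $d\omega=e^{-2h\psi}d\mathrm{vol}$. The operator ${\cal L}=\Delta-2hX$ is symmetric with respect to $\omega$. A direct computation gives
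\begin{equation*}
{\cal P}w:=e^{h\psi+f}(\Delta+\lambda)u={\cal L}w-2f'Xw+(q+q_1)w,
\end{equation*}
where
\begin{align*}
q&=\lambda-h^2+f'^2a,\\
q_1&=(h^2+2hf')(a-1)-f''a-(h+f')(\Delta\psi-2h).
\end{align*}
By (\ref{psi}), $|q_1|\leq C(\eta+|f''|)(1+f')$. The divergence of $mX$ with respect to $\omega$ is
$$d=m'a+m(\Delta\psi-2ha)=m'+O(\eta m).$$
Integration by parts yields
\begin{align*}
-2\re\int{\cal P}w\ m\overline{Xw}\,d\omega&=\int\Big(2m'|Xw|^2+2m\nabla^2\psi(\nabla w,\nabla\bar w)-d\,|\nabla w|^2\Big)d\omega\\
&\quad+\int(qd+mXq)|w|^2d\omega+4\int mf'|Xw|^2d\omega\\
&\quad-2\re\int mq_1w\overline{Xw}\,d\omega .
\end{align*}
We have $m\geq m'$ and $|\nabla w|^2-|Xw|^2\geq-\eta|\nabla w|^2$. So (\ref{psi}) implies
\begin{equation*}
2m\nabla^2\psi(\nabla w,\nabla\bar w)\geq2m'\big(|\nabla w|^2-|Xw|^2\big)-4\eta m|\nabla w|^2,
\end{equation*}
and the first integrand is at least $(m'-C\eta m)|\nabla w|^2$. Since $Xq=2f'f''a^2+f'^2Xa$, we also have
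\begin{equation*}
qd+mXq\geq m'(\lambda-h^2+f'^2/2)-Cm(\eta+|f''|)(1+f'^2).
\end{equation*}
The third integral is non-negative, and we estimate the last one by the Cauchy--Schwarz inequality. With $c=\min(1/2,\lambda-h^2)$, we obtain
\begin{equation*}
-2\re\int{\cal P}w\ m\overline{Xw}\,d\omega\geq\int\big(cm'-Cm(\eta+|f''|)\big)\big(|\nabla w|^2+(1+f'^2)|w|^2\big)d\omega .
\end{equation*}

On the support of $w$, $\rho\geq\max(T,\psi)$. For $R\geq T$, this gives $m\eta\leq Ce^{-\gamma T}m'$. Moreover $|f''|\leq C\tau/R$, and $m=m'$ wherever $f''\neq0$. We choose $T$ large, and then $R\geq T$ with $R/\tau$ large. The first factor of the integrand is then at least $cm'/2$. Since $\nabla w=e^{h\psi+f}Du$, this proves (\ref{carl}). \ep

Let $\chi=\chi_+(\psi_1-T)$, extended by zero outside $U$, and let $\Sigma=\{T\leq\psi_1\leq T+1\}$.

\begin{lem}\label{local} Let $\lambda$ and $T$ be as above, let $K\subset\{\psi>T+3\}$ be compact, and let $\tau\geq\max(1,A)$. If $v\in C^\infty(M)$ and $v,\Delta v\in L^2(M)$, then
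\begin{equation*}
\int_K|v|^2\leq Ce^{-2\tau}\int_Ue^{-A\rho}\big(|v|^2+|\nabla v|^2\big)+C_{\tau,K}\|(\Delta+\lambda)v\|\big(\|v\|+\|\Delta v\|\big),
\end{equation*}
where $C$ does not depend on $\tau$.
\end{lem}
\pf For real $\phi\in C_c^\infty(M)$, integration by parts gives $\|\phi\nabla v\|^2\leq2\|\phi v\|\|\phi\Delta v\|+4\|v\nabla\phi\|^2$. We take $\phi=\chi_+(\psi_1-T+1)\chi_-(\rho/L)$ and let $L\to\infty$. It follows that the $L^2$ norm of $\nabla v$ on $\{\psi_1\geq T\}$ is at most $C(\|v\|+\|\Delta v\|)$.

Consequently, $\chi_-(\rho/L)\chi v$ converges to $\chi v$ in $L^2$, together with its gradient and its Laplacian. Since the weights are bounded, (\ref{carl}) holds for $u=\chi v$. We fix an admissible $R$ such that $\psi\leq R/2$ on $K\cup\Sigma$, and write
$$(\Delta+\lambda)u=\chi(\Delta+\lambda)v+[\Delta,\chi]v.$$
The last term is supported in $\Sigma$, where $m=m'$, and is bounded by $C(|v|+|\nabla v|)$. By the Cauchy--Schwarz inequality, and after absorbing $Du$ in the left-hand side,
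\begin{equation*}
\int m'e^{2f}|u|^2\leq C\int_\Sigma e^{(2\tau+1)\psi}\big(|v|^2+|\nabla v|^2\big)+C_{\tau,R}\|(\Delta+\lambda)v\|\big(\|v\|+\|\Delta v\|\big).
\end{equation*}
On $\Sigma$, we have $\rho\geq T$ and $\psi=2\psi_1-\rho\leq T+2-(\rho-T)$. Hence
$$e^{(2\tau+1)\psi}\leq e^{(2\tau+1)(T+2)}e^{-A(\rho-T)}\qquad\text{on }\Sigma.$$
On $K$, we have $u=v$ and $m'e^{2f}\geq e^{(2\tau+1)(T+3)}$. Dividing by this number completes the proof. \ep

\subsection{Quasimodes for the Singular Spectrum}

The next lemma plays the role that subordinate solutions have in dimension one \cite{gil}.

\begin{lem}\label{singular} Suppose that the singular part of $H$ in a bounded open interval $J$ is non-trivial. Then there exist $\varphi\in C_c^\infty(M)$ and $\lambda\in J$ such that the vectors $v_\epsilon$ of (\ref{quasi}) are smooth and, as $\epsilon\to0$,
\begin{itemize}
\item[(a)] $\|(H-\lambda)v_\epsilon\|\,\|v_\epsilon\|\to0$,
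\item[(b)] $v_\epsilon$ stays bounded in $H^1_{\rm loc}(M)$, and $\int_Ue^{-A\rho}(|v_\epsilon|^2+|\nabla v_\epsilon|^2)$ stays bounded.
\end{itemize}
\end{lem}
\pf If $u\in\operatorname{Ran}E(J)$, then $\|\Delta^iu\|\leq C^i\|u\|$ for all $i$, so $u$ is smooth. Let $(u_i)$ be an orthonormal basis of $\operatorname{Ran}E(J)$, and put $e_J=\sum_i(|u_i|^2+|\nabla u_i|^2)$. At a point $x$, this is the sum of the squared norms of the functionals which evaluate $u$ and the components of $\nabla u$ at $x$. So $e_J$ is locally bounded by elliptic regularity, and bounded on $U$ by (S3).

We can therefore choose a measurable weight $\vartheta$, locally bounded away from zero and equal to $e^{-A\rho}$ on $U$, such that $\int\vartheta e_J<\infty$. Let $Yu=\vartheta^{1/2}(u,\nabla u)$. Then $YE(J)$ is a Hilbert--Schmidt operator, and $\nu(I)=\|YE(I\cap J)\|_{HS}^2$ defines a finite Borel measure.

By density, there is $\varphi\in C_c^\infty(M)$ whose spectral measure $\mu$ has a non-zero singular part in $J$. So there is $\lambda\in J$ at which $\epsilon/\mu(I_\epsilon)\to0$ and $\nu(I_\epsilon)/\mu(I_\epsilon)$ stays bounded. Statement (a) follows from (\ref{quasi}). For small $\epsilon$, we have $\|Yv_\epsilon\|^2\leq\nu(I_\epsilon)\|v_\epsilon\|^2=\nu(I_\epsilon)/\mu(I_\epsilon)$, which gives (b). \ep

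\subsection{Proof of Theorem \ref{abs}}

Suppose that $H$ has a non-trivial singular part in a bounded open interval $J\subset(h^2,\infty)$. Take $\varphi$, $\lambda$ and $v_\epsilon$ from Lemma \ref{singular}. Along a sequence $\epsilon\to0$, $v_\epsilon$ converges in $L^2_{\rm loc}(M)$ to some $v$. By (\ref{quasi}), $\langle\varphi,v\rangle=1$. Since $\|v_\epsilon\|\geq\|\varphi\|^{-1}$, Lemma \ref{singular}(a) gives $(\Delta+\lambda)v=0$.

We apply Lemma \ref{local} to $v_\epsilon$, with $\tau$ fixed. Since $\|\Delta v_\epsilon\|\leq C\|v_\epsilon\|$, the last term tends to zero. Hence $\int_K|v|^2\leq Ce^{-2\tau}$, with $C$ independent of $\tau$. Letting $\tau\to\infty$, we find that $v$ vanishes on the open set $\{\psi>T+3\}$, which is non-empty by (S1). By unique continuation \cite{aro}, $v=0$ on the connected manifold $M$. This contradicts $\langle\varphi,v\rangle=1$. \ep

\section{Singular Spectrum below the Threshold}

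On a bounded convex domain, $g$ is complete and $\nabla\rho$ is bounded (Lemma \ref{convex}). We expand $\|\nabla u+nu\nabla\rho\|^2\geq0$ and use $\Delta\rho=2n$. This gives the inequality of McKean type \cite{mck}
\begin{equation}\label{mckean}
\|\nabla u\|^2\geq n^2\int\big(2-|\nabla\rho|^2\big)|u|^2,\qquad u\in H^1(\Omega,g).
\end{equation}
So a region where $|\nabla\rho|\leq1+o(1)$ is a barrier for energies below $n^2$. Our domain alternates wide barriers with regions that approximate $\B^{n-1}\times\B^1$. The latter produce spectrum. The former remove its absolutely continuous part, following an idea of Simon and Spencer \cite{ss}.

\subsection{The Domain}

Let $L_0=0$, and let $L_j\geq4L_{j-1}+20$ for $j\geq1$. One more lower bound on $L_j$ is imposed after Lemma \ref{cover}. Define
\begin{equation*}
\theta(t)=\sum_{j\geq1}j\,\chi_+(t-2L_{j-1})\,\chi_+(L_j-t),\qquad\Theta(t)=\int_0^t\theta .
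\end{equation*}
Thus $\theta=j$ on $[2L_{j-1}+1,L_j-1]$, $\theta=0$ on $[L_j,2L_j]$, and $0\leq\theta\leq j$ on $(-\infty,2L_j]$. Let $P$ be given by
\begin{equation*}
P(0)=0,\qquad P'(s)=e^{-\Theta(\log(1/s))},\qquad\text{so that}\quad sP''(s)=\theta(\log(1/s))P'(s).
\end{equation*}
The function $P$ is increasing and convex, with $P'\leq1$, and $P'=1$ on $[1,\infty)$. For $t\in[L_j,L_{j+1}]$,
$$\Theta(t)\geq j\big(L_j/2+(t-2L_j-2)_+\big)\geq j(t-2)/4.$$
Hence $\Theta(t)/t\to\infty$, while $\theta$ and each of its derivatives are $O(1+t)$. It follows that all derivatives of $P$ tend to zero at $s=0$, and $P\in C^\infty([0,\infty))$.

For $(z,w)\in\C^{n-1}\times\C$, we set
\begin{equation*}
y=1-|w|^2,\qquad\varrho=y-P(|z|^2),\qquad\Omega=\{\varrho>0\}.
\end{equation*}
This is a bounded convex domain with $C^\infty$ boundary, strongly convex where $z\neq0$. The group ${\cal G}=U(n-1)\times U(1)$ acts on it by isometries. The $j$-th barrier is described by
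\begin{equation*}
c_j=P'(e^{-L_j}),\qquad y_j=c_je^{-3L_j/2},\qquad\tau_j=\log(y_j/y),\qquad\Sigma_j=\{|\tau_j|\leq L_j/4\}.
\end{equation*}
By Lemma \ref{convex}, $\nabla\tau_j$ and $\Delta\tau_j$ are bounded uniformly in $j$.

\subsection{The Gradient of the Potential}

\begin{lem}\label{barrier} We have $\limsup_{j\to\infty}\sup_{\Sigma_j}|\nabla\rho|\leq1$.
\end{lem}
\pf Put $s_-=e^{-2L_j}$ and $s_+=e^{-L_j}$. On $[s_-,s_+]$, we have $P(s)=c_js-b_j$ with $0\leq b_j\leq c_js_-$. By convexity, $\Omega$ is contained in the ellipsoid ${\cal E}=\{Y>c_j|z|^2\}$, where $Y=y+b_j$.

Conversely, a point of ${\cal E}$ with $c_js_-<Y<c_js_+$ lies in $\Omega$. Indeed $|z|^2<s_+$, so that $P(|z|^2)\leq c_j\max(|z|^2,s_-)-b_j<y$.

On $\Sigma_j$ we have $y\leq Y\leq2y$. So $\log Y$ lies between $\log(c_js_-)$ and $\log(c_js_+)$, at distance at least $L_j/4-1$ from both. The Schwarz lemma, applied to $w$, shows that $\log Y$ is $2$-Lipschitz for the metric of ${\cal E}$. Hence $\Omega$ contains the ball of that metric with radius $R_j=L_j/8-1$ centered at any $x\in\Sigma_j$.

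We map ${\cal E}$ biholomorphically onto $\B^n$, sending $x$ to $0$. The image of $\Omega$ lies between $(\tanh R_j)\B^n$ and $\B^n$. By (K2) and Lemma \ref{regular}, the invariant function $\rho_\Omega-\rho_{\cal E}$ tends to zero in $C^2$ near $0$, uniformly in $x$. Finally, ${\cal E}$ is an affine image of $\B^n$, so $|\nabla\rho_{\cal E}|<1$ for the metric of ${\cal E}$. \ep

\begin{lem}\label{deep} For each $j\geq1$ there is $\delta_j\in(0,1)$, depending only on $j$ and $n$, such that $|\nabla\rho|^2\leq1+1/j$ at all points of $\Omega$ where
$$|w|\geq1/2,\qquad|z|^2\geq2e^{-2L_j},\qquad\varrho\leq\delta_jP(|z|^2).$$
\end{lem}
\pf Let $(z,w)$ be such a point. We may assume $w>0$. Put $s=|z|^2$, $b=sP'(s)$ and $w_0=(1-P(s))^{1/2}$. Then $P(s)\leq b\leq2$ and $1/2\leq w<w_0\leq1$. We introduce affine coordinates $\zeta$ by writing the points of $\C^n$ as
\begin{equation*}
\Big(z+\sqrt s\,\zeta',\ w_0-\frac b{w_0}\big(\zeta_n/2+\ell\big)\Big),\qquad\ell=\zeta'\cdot\bar z/\sqrt s .
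\end{equation*}
In these coordinates,
\begin{equation*}
\varrho/b=\re\zeta_n-|\zeta'|^2-\frac b{w_0^2}\,|\zeta_n/2+\ell|^2-{\cal R}\big(2\re\ell+|\zeta'|^2\big),
\end{equation*}
where ${\cal R}(u)=(P(s+su)-P(s))/b-u$. By convexity ${\cal R}\geq0$, which gives (N1).

We have ${\cal R}(0)={\cal R}'(0)=0$ and $0\leq{\cal R}''(0)\leq j$. Also $s^2P'''=(\theta^2-\theta-\theta')P'$, with $\theta$ and $\theta'$ evaluated at $\log(1/s)$. Since $s/2\geq e^{-2L_j}$, it follows that ${\cal R}'''$ is bounded on $[-1/2,1/2]$ in terms of $j$ alone. So $\Omega$ is $(1,\Lambda_j)$-normalized, where $\Lambda_j$ depends only on $j$ and
$$q(\zeta')=|\zeta'|^2+b\,w_0^{-2}|\ell|^2+2{\cal R}''(0)(\re\ell)^2.$$
Our point has coordinates $(0,\delta)$, with $\delta=2w_0(w_0-w)/b\leq2\varrho/b\leq2\delta_j$. The lemma follows from Proposition \ref{compare} and (\ref{model}). \ep

We choose $\delta_j$ valid in both the Bergman and Einstein cases. For $\varepsilon>0$, let
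$${\cal B}_j=\{\tau_j<2\}\cap\{|\nabla\rho|^2>1+\varepsilon\}.$$

\begin{lem}\label{cover} There is $M_j$, depending only on $j$ and $n$, with the following property. If $j\geq1/\varepsilon$, then ${\cal B}_j\cap\{|w|\geq1/2\}$ is covered by the ${\cal G}$-translates of at most $M_jL_j$ Kobayashi balls of radius $1$.
\end{lem}
\pf Since $L_j\geq20$,
\begin{equation}\label{low}
P(2e^{-2L_j})\leq2c_je^{-2L_j}<e^{-2}y_j/2 .
\end{equation}
We claim that $\varrho\geq\delta_jy/2$ on the set to be covered. Otherwise $P(|z|^2)>y/2>e^{-2}y_j/2$. Then $|z|^2\geq2e^{-2L_j}$ and $\varrho\leq\delta_jP(|z|^2)$, and Lemma \ref{deep} gives $|\nabla\rho|^2\leq1+\varepsilon$, a contradiction.

We have $\log(1/y_j)\leq(j+2)L_j$. So the values of $y$ on our set are covered by $CjL_j$ intervals $[Y,2Y]$, with $e^{-2}y_j\leq Y\leq1$ and $C$ an absolute constant. Fix one of these intervals, and define $R$ by $P(R^2)=2Y$. The corresponding points satisfy $|z|\leq R$. By (\ref{low}), $R^2/2\geq e^{-2L_j}$, and hence
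\begin{equation*}
P'(4R^2)\leq8^jP'(R^2/2)\leq4\cdot8^j\,Y/R^2 .
\end{equation*}
Let $\eta_j=8^{-j}\delta_j/32$. If we move $z$ by at most $\eta_jR$ and $w$ by at most $\eta_jY$, then $\varrho$ changes by at most $(12\cdot8^j+3)\eta_jY<\delta_jY/2$. So $\Omega$ contains the product of the Euclidean balls of radii $\eta_jR$ and $\eta_jY$ around each of these points.

Modulo ${\cal G}$, these points have the form $z=(\xi,0,\ldots,0)$ with $0\leq\xi\leq R$, and $w$ lies in a real interval of length at most $Y$. We divide this rectangle into at most $(1+2/\eta_j)^2$ cells, with sides at most $\eta_jR/2$ and $\eta_jY/2$. Two points of our set in the same cell are at Kobayashi distance at most $\tanh^{-1}(1/2)<1$. \ep

From now on, we assume that $L_j\geq M_j$ for all $j$. This is possible because $M_j$ does not depend on the sequence $(L_i)$. The domain $\Omega$ is now fixed, and constants may depend on it.

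\subsection{Counting and Decoupling}

Fix $\lambda_*\in(0,n^2)$ and an irreducible representation $\pi$ of ${\cal G}$. Let ${\cal H}_\pi\subset L^2(\Omega)$ be its isotypic component. With $C_0=n^2\sup|\nabla\rho|^2$, set
$$H_j=H+C_0{\bf 1}_{\{\tau_j\geq2\}},\qquad\chi_j=1-\chi_+(\tau_j).$$
These operators commute with ${\cal G}$, and $H_j\chi_j=H\chi_j$.

\begin{lem}\label{count} For large $j$, the spectral subspace of $H_j|_{{\cal H}_\pi}$ for $(-\infty,\lambda_*]$ has dimension at most $CL_j^2$.
\end{lem}
\pf Choose $\varepsilon>0$ with $n^2(1-\varepsilon)>\lambda_*$. By (\ref{mckean}),
\begin{equation}\label{form}
\langle u,H_ju\rangle\geq n^2(1-\varepsilon)\|u\|^2-C_0\int_{{\cal B}_j}|u|^2 .
\end{equation}
The boundary points with $|w|\leq1/2$ are strongly convex points of a convex domain, hence spherically extreme. By Proposition \ref{issector}, $|\nabla\rho|\to1$ at these points. So the sets ${\cal B}_j\cap\{|w|\leq1/2\}$ lie in a fixed compact subset of $\Omega$.

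Let $r>0$ be small. By Lemmas \ref{cover} and \ref{convex}(a), ${\cal B}_j$ lies within distance $r$ of the orbits of points $x_1,\ldots,x_K$, with $K\leq C_rL_j^2$. Take a maximal $r$-separated subset of the union of these orbits. The balls of radius $2r$ centered at its points cover ${\cal B}_j$, and their overlap is bounded independently of $r$ and $j$.

Suppose that $u$ has mean zero on the ball $B(k\cdot x_i,2r)$ for all $k\in{\cal G}$ and all $i$. The Poincar\'e inequality gives
$$\int_{{\cal B}_j}|u|^2\leq Cr^2\|\nabla u\|^2\leq Cr^2\langle u,H_ju\rangle.$$
If $r$ is small enough, independently of $j$, then (\ref{form}) implies $\langle u,H_ju\rangle>\lambda_*\|u\|^2$ for $u\neq0$.

For $u\in{\cal H}_\pi$, the function $k\mapsto\int_{B(k\cdot x_i,2r)}u$ belongs to a fixed space of matrix coefficients, of dimension $(\dim\pi)^2$. So the mean zero conditions define a subspace of ${\cal H}_\pi$ of codimension at most $K(\dim\pi)^2$. \ep

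\begin{lem}\label{agmon} There are $\gamma,C>0$ such that, for large $j$, all $\lambda\in[0,\lambda_*]$ and all $v$ in the domain of $H$,
\begin{equation*}
\|(H_j-\lambda)\chi_jv\|\leq C\big(e^{-\gamma L_j/4}\|v\|+\|(H-\lambda)v\|\big).
\end{equation*}
\end{lem}
\pf We use Agmon's method \cite{ag}. The Lipschitz function $\Xi=(e^{-\gamma|\tau_j|}-e^{-\gamma L_j/4})_+$ is supported in $\Sigma_j$, and $|\nabla\Xi|\leq C\gamma(\Xi+e^{-\gamma L_j/4})$. By (\ref{mckean}) and Lemma \ref{barrier}, there is $c>0$ such that, for large $j$,
\begin{equation*}
c\|\Xi v\|_{H^1}^2\leq\|\nabla(\Xi v)\|^2-\lambda\|\Xi v\|^2=\re\langle\Xi^2v,(H-\lambda)v\rangle+\|v\nabla\Xi\|^2 .
\end{equation*}
For small $\gamma$, this yields $\|\Xi v\|_{H^1}\leq C(e^{-\gamma L_j/4}\|v\|+\|(H-\lambda)v\|)$. The commutator $[H,\chi_j]$ is a first order operator with uniformly bounded coefficients. It is supported in $\{0\leq\tau_j\leq1\}$, where $\Xi\geq1/2$ for small $\gamma$ and large $j$. Hence $\|[H,\chi_j]v\|\leq C\|\Xi v\|_{H^1}$, and the lemma follows. \ep

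\subsection{Proof of Theorem \ref{sharp}}

\noindent{\bf Statement (a).} Let $\varphi\in{\cal H}_\pi$ be non-zero with compact support, and let $\mu$ be its spectral measure. Such vectors, for all $\pi$, span a dense subspace of $L^2(\Omega)$, and $\lambda_*<n^2$ is arbitrary. So it suffices to show that $\mu$ is singular on $[0,\lambda_*)$.

For $\mu$-almost every $\lambda\in[0,\lambda_*)$, the ratio $\epsilon/\mu(I_\epsilon)$ stays bounded as $\epsilon\to0$. Let $\epsilon_j=e^{-\gamma L_j/4}$ and $u_j=\chi_jv_{\epsilon_j}\in{\cal H}_\pi$. By (\ref{quasi}) and Lemma \ref{agmon},
$$\|(H_j-\lambda)u_j\|\leq C_\lambda\epsilon_j^{1/2}.$$
For large $j$, $\chi_j=1$ on the support of $\varphi$, so that $\langle\varphi,u_j\rangle=1$ and $\|u_j\|\geq\|\varphi\|^{-1}$. Therefore, for all large $j$, $\lambda$ belongs to the $\epsilon_j^{1/3}$-neighborhood ${\cal N}_j$ of $\spec(H_j|_{{\cal H}_\pi})\cap[0,\lambda_*]$.

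By Lemma \ref{count}, the Lebesgue measure of ${\cal N}_j$ is at most $CL_j^2\epsilon_j^{1/3}$, which tends to zero. So $\liminf_j{\cal N}_j$ is a Lebesgue null set, and it carries $\mu$ on $[0,\lambda_*)$.

\medskip
\noindent{\bf Statement (b).} Let $s_j=e^{2-L_j}$, $p_j=P(s_j)$ and $e_j=p_j/(s_jP'(s_j))$. For $u\in[1/2,1]$, we have $P'(us_j)=u^jP'(s_j)$. Since $P'$ is non-decreasing, it follows that
\begin{equation}\label{cliff}
\frac1{2(j+1)}\leq e_j\leq\frac1{j+1}+2^{-j},\qquad\frac{P(us_j)}{p_j}\leq\frac{u^{j+1}}{e_j}\quad(1/2\leq u\leq1).
\end{equation}
In the coordinates defined by $z=\sqrt{s_j}\,\xi$ and $w=1-p_j\zeta/2$, the domain becomes
\begin{equation*}
\Omega_j=\big\{\re\zeta>p_j|\zeta|^2/4+P(s_j|\xi|^2)/p_j\big\}.
\end{equation*}
Let $\Pi=\B^{n-1}\times\{\re\zeta>0\}$. By (\ref{cliff}), each compact subset of $\Pi$ lies in $\Omega_j$ for large $j$. We exhaust $\Pi$ by relatively compact products of balls and use (K2). This gives $\limsup\kappa_{\Omega_j}\leq\kappa_\Pi$, locally uniformly.

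On the other hand, convexity gives $P(us_j)/p_j\geq(u-1)/e_j$ for all $u\geq0$. So $|\xi|^2<1+e_j\re\zeta\leq|1+e_j\zeta|^2$ on $\Omega_j$. Thus the maps $(\xi,\zeta)\mapsto(\xi/(1+e_j\zeta),\zeta)$ embed $\Omega_j$ into $\Pi$, and they converge to the identity. By (K1) and (K2), $\kappa_{\Omega_j}\to\kappa_\Pi$ locally uniformly. By Lemma \ref{regular}, all derivatives converge as well.

In both cases, $\Pi$ is isometric to $\B^{n-1}\times\B^1$ with the metric $\frac n{n+1}g_{\B^{n-1}}\oplus\frac2{n+1}g_{\B^1}$. Its spectrum is the half-line starting at
\begin{equation*}
\frac{n+1}n(n-1)^2+\frac{n+1}2=\lambda_n .
\end{equation*}
Given $\lambda\geq\lambda_n$ and $\epsilon>0$, there is therefore $u\in C_c^\infty(\Pi)$ with $\|(\Delta+\lambda)u\|<\epsilon\|u\|$. For large $j$, the same inequality holds in $\Omega_j$, which is isometric to $\Omega$. Hence $\lambda\in\spec(H)$. \ep

\section{On Invariant Metrics}

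\subsection{Interior Regularity}

\begin{lem}\label{regular} Let $V_1\subset\C^n$ be open and $V\Subset V_1$. Let $D\supset V_1$ be a domain with $C^{-1}\leq\kappa_D\leq C$ on $V_1$. In the Einstein case, assume also that there is a holomorphic map $\Phi:D\to\B^n$ with $\|(\Phi')^{-1}\|\leq C$ on $V_1$. Then, for each $k$, $\|\log\kappa_D\|_{C^k(V)}$ is bounded in terms of $k$, $n$, $C$, $V$ and $V_1$.
\end{lem}
\pf In the Bergman case, $|K_D(z,z')|^2\leq K_D(z,z)K_D(z',z')$ is bounded on $V_1\times V_1$, and we apply Cauchy's estimates in $(z,\overline{z'})$.

In the Einstein case, (K3) bounds the matrix $(g_{j\bar k})$ from below on $V_1$. Its determinant $\kappa_D$ is bounded, so the matrix is also bounded from above. The bounded function $u=2\rho$ solves $\det(u_{j\bar k})=e^{(n+1)u}$ and has bounded Euclidean Laplacian. In particular, the right-hand side is bounded below and locally Lipschitz, with uniform bounds. Under these conditions, the Evans--Krylov theorem for the complex Monge--Amp\`ere equation \cite{wang} gives interior H\"older bounds on the second derivatives of $u$. Schauder estimates give the higher derivatives. \ep

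\subsection{Convex Domains}

\begin{lem}\label{convex} Let $\Omega$ be a bounded convex domain.
\begin{itemize}
\item[(a)] The metric $g$ is complete, with bounded curvature and positive injectivity radius. It is bi-Lipschitz equivalent to the Carath\'eodory and Kobayashi metrics.
\item[(b)] If $w:\Omega\to\B^1$ is holomorphic, then $\log(1-|w|^2)$ has bounded gradient and bounded Laplacian.
\item[(c)] $\nabla\rho$ is bounded.
\end{itemize}
\end{lem}
\pf Bounded convex domains have the uniform squeezing property (Theorem 1.1 in \cite{kz}), and (a) holds for all domains with this property (Theorem 2 in \cite{ye}). The comparison with the Carath\'eodory metric gives $|dw|_g\leq C(1-|w|^2)$. Since $g$ is K\"ahler, this implies (b).

For (c), let $x\in\Omega$ and $\xi\in\C^n$. If $x+\xi\notin\Omega$, there is a complex affine function with positive real part on $\Omega$ which vanishes at $x+\xi$. So the Carath\'eodory length of $\xi$ at $x$ is at least $1/2$. By (a), there is $c>0$ such that $|\xi|_g\leq c$ implies $x+\xi\in\Omega$. For such $\xi$ and $0<t<1$, the homothety with center $x+\xi$ and ratio $1-t$ maps $\Omega$ into itself. By (K1) and (K2), $\kappa(x+t\xi)\leq(1-t)^{-2n}\kappa(x)$. Hence $d\log\kappa(\xi)\leq2n$ whenever $|\xi|_g\leq c$. \ep

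\end{document}
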